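\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SM}{{\bf SM}}
\newcommand{\HT}{{\bf HT}}
\newcommand{\G}{{\mathcal G}}

\begin{document}

\title{Heavy tails and an entropy power inequality for stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We prove an entropy power inequality whose extremal cases are the isotropic
$\alpha$-stable distributions on $\re^d$: the quantity $\exp(\alpha H/d)$ is
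superadditive on convolution. For every $\alpha$ this holds for scale mixtures
of stable laws. In the Cauchy case it holds under a much weaker condition of
heavy tails, modelled on ultra log-concavity. We deduce that stable laws
maximise entropy in a class closed under convolution, and that in this class
entropy increases at every step of the stable limit theorem. The proofs use
subordination, and also apply to R\'{e}nyi entropies and to a family of
symmetric compound Poisson laws.
\end{abstract}

\section{Limit laws and entropy}

Some limit theorems of probability can be read as statements that entropy
increases to its largest possible value. The normal distribution gives the
model for such a reading.

\begin{example} \label{ex:norm}
For independent random vectors in $\re^d$ with finite entropies, the Entropy
Power Inequality of Shannon and Stam \cite{stam} states that
\begin{equation} \label{eq:epi}
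e^{2H(X+Y)/d} \geq e^{2H(X)/d} + e^{2H(Y)/d},
\end{equation}
with equality for normal vectors with proportional covariances. If the $X_i$
are IID with finite variance, then the entropy of
$(X_1 + \ldots + X_n)/\sqrt{n}$ increases with $n$ \cite{abbn}. It converges
to the entropy of the normal limit \cite{barron}, which is the maximum for
the given covariance.
\end{example}

Johnson \cite{johnson07} asked for a similar understanding of other limit
laws, naming the Poisson and Cauchy families. For the first of these he found
that the moment constraint should be supplemented by a condition on shape. A
mass function $P$ on $\Z_+$ is ultra log-concave if $k! P(k)$ is log-concave,
a property which is preserved by convolution.

\begin{theorem}[\cite{johnson07}, Theorem 2.5]
Among ultra log-concave distributions with a given mean, the Poisson
distribution is the unique one of largest entropy.
\end{theorem}

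Less is known for the Cauchy and the other stable laws. Convergence in
relative entropy was proved by Bobkov, Chistyakov and G\"{o}tze \cite{bcg}.
Toscani \cite{toscani1,toscani2} obtained monotonicity of a fractional Fisher
information, and bounds on relative entropy, for $1 < \alpha < 2$; see
\cite{multi} for the multivariate case. On the other hand, Johnson
\cite{johnson13} showed that a symmetric stable law of index $\alpha < 2$
never maximises entropy over its whole domain of normal attraction, and left
open the problem of defining directly a class in which it does. We know of no
earlier version of (\ref{eq:epi}) whose extremal cases are non-normal stable
laws.

In this paper we obtain each part of Example \ref{ex:norm} for all isotropic
stable laws. As in the Poisson case a condition on shape is unavoidable, and
we begin by describing it.

\section{Heavy tails and main theorems}

Fix $d \geq 1$ and $0 < \alpha \leq 2$. For $r \geq 0$, write $Z_r$ for a
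random vector in $\re^d$ with characteristic function $\exp(-r|t|^\alpha)$,
and for $r > 0$ write $p_r$ for its density. Given a random variable
$R \geq 0$, write $Z_R$ for $R^{1/\alpha} Z_1$, with $Z_1$ independent of $R$.

\begin{definition} \label{def:sm}
The class $\SM_\alpha$ of stable mixtures consists of the random vectors
$X \sim Z_R$ with $R > 0$. We write $\SM_\alpha(r)$ for those with
$\ep R = r < \infty$.
\end{definition}

The class $\SM_\alpha$ is closed under convolution, and $\SM_\alpha(r)$ is
exactly the part of it which is normally attracted to $Z_r$ (Lemma
\ref{lem:props}). It contains the Linnik laws of index $\alpha$, the isotropic
stable laws of smaller index and, for $1 \leq \alpha < 2$, Student's law with
$\alpha$ degrees of freedom.

For $\alpha \leq 1$ we do not need a mixture representation. A positive mass
function on $\Z_+$ is ultra log-concave precisely when at each point it is
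touched from above by a multiple of a Poisson mass function. This suggests the
following definition, in which the inequality is reversed.

\begin{definition} \label{def:ht}
For $\alpha \leq 1$, the class $\HT_\alpha$ of heavy-tailed vectors consists
of those $X$ whose density is a decreasing function of $|x|$, and such that
for each $y > 0$ there is a random variable $R \geq 0$ with
\begin{equation} \label{eq:touch}
\pr(|Z_R| > z) \leq \pr(|X| > z) \mbox{ for all $z > 0$, with equality at
$z = y$.}
\end{equation}
\end{definition}

Here $R$ may depend on $y$, and $\SM_\alpha \subset \HT_\alpha$. In the Cauchy
case there are two simple tests for membership.

\begin{proposition} \label{prop:cauchy}
Take $\alpha = 1$. Each of the following implies that $X \in \HT_1$.
\begin{enumerate}
\item The density of $X$ is $k(|x|^2)^{-(d+1)/2}$, where $k$ is positive and
concave on $(0,\infty)$.
\item $d = 1$ and $X \sim \psi(Z_1)$, where $\psi$ is odd, strictly
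increasing, and convex on $[0,\infty)$.
\end{enumerate}
\end{proposition}

The Cauchy laws correspond to affine $k$ and to linear $\psi$. On the line,
the first condition says that the reciprocal of the density is concave in
$x^2$. The second says that $X$ has greater kurtosis than the Cauchy in the
sense of van Zwet \cite{vanzwet}.

For $X$ with density $f$, write $H_q(X) = (1-q)^{-1} \log \int f^q$ for the
R\'{e}nyi entropy. The limiting cases are the Shannon entropy $H_1 = H$ and
$H_\infty(X) = -\log \|f\|_\infty$. Define the stable entropy power
$$ N_q(X) = \exp\left( \alpha H_q(X)/d \right), $$
so that $N_q(c^{1/\alpha} X) = c N_q(X)$ for $c > 0$. Throughout the paper,
the entropies which appear in a statement are assumed to be finite. Our main
result is the following.

\begin{theorem} \label{thm:main}
Let $X_1, \ldots, X_n$ be independent, with $n \geq 2$. Suppose that either
\begin{enumerate}
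\item[(a)] $0 < \alpha \leq 2$, each $X_i \in \SM_\alpha$ and
$1 \leq q \leq \infty$, or
\item[(b)] $0 < \alpha \leq 1$, each $X_i \in \HT_\alpha$ and
$0 < q \leq \infty$.
\end{enumerate}
Then
\begin{equation} \label{eq:main}
N_q(X_1 + \ldots + X_n) \geq N_q(X_1) + \ldots + N_q(X_n).
\end{equation}
For $q < \infty$, equality holds if and only if $X_i \sim Z_{r_i}$ for
constants $r_i$.
\end{theorem}

For $\alpha < 2$ and $q = 1$ this is strictly stronger than (\ref{eq:epi}).
For example, independent vectors satisfying either condition of Proposition
\ref{prop:cauchy} obey
$$ e^{H(X+Y)/d} \geq e^{H(X)/d} + e^{H(Y)/d}. $$
This has the exponent of the Brunn--Minkowski inequality, and equality holds
only for Cauchy laws.

The second theorem supplies the rest of Example \ref{ex:norm}. For IID copies
$X_i$ of $X$, write $S_n = (X_1 + \ldots + X_n)/n^{1/\alpha}$.

\begin{theorem} \label{thm:main2}
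Let $X \sim Z_R$ belong to $\SM_\alpha(r)$, and let $1 \leq q \leq \infty$.
Then
$$ H_q(X) \leq H_q(S_2) \leq H_q(S_3) \leq \ldots \leq H_q(Z_r). $$
For $q < \infty$ every inequality is strict unless $X \sim Z_r$. If
$\ep \log R > -\infty$, then the Shannon entropies are finite, and the
relative entropy satisfies
$$ D(S_n \| Z_r) \leq H(Z_r) - H(S_n) \rightarrow 0
\mbox{ as $n \rightarrow \infty$.} $$
\end{theorem}

Some hypothesis of heavy tails is needed in Theorem \ref{thm:main}, since for
$\alpha < 2$ normal vectors violate (\ref{eq:main}). Nor can symmetry simply
be dropped from Theorem \ref{thm:main2}. If $C$ is a standard Cauchy variable
then $C + b$ is strictly stable, but for independent exponential $R$ with
mean 1,
$$ H(R(C+b)) \geq H(R(C+b) \,|\, C) = 1 + \tfrac{1}{2} \log(1+b^2), $$
which exceeds $H(C+b)$ for large $b$. We do not claim that our classes are the
largest possible. We have not proved a counterpart of Theorem
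\ref{thm:main}(b) for $1 < \alpha < 2$, and we do not know whether
$\HT_\alpha$ is closed under convolution.

The closest earlier work concerns $\alpha = 2$. Eskenazis, Nayar and Tkocz
\cite{ent} proved that the entropy of a weighted sum of IID Gaussian mixtures
on the line is Schur concave in the squared weights. Eskenazis and Gavalakis
\cite{eg} strengthened this to concavity, for all $q \geq 1$. We take from
these papers the idea of combining the Gibbs inequality with the log-convexity
of a Gaussian mixture density in $|x|^2$. What allows us to pass to
$\alpha < 2$ is that the relevant concavity survives subordination.

Part (b) uses the peakedness comparison of Birnbaum \cite{birnbaum}. Proschan
\cite{proschan} showed that averaging makes symmetric log-concave variables
more peaked. For identically distributed variables with very heavy tails the
effect is known to reverse: see Ibragimov \cite{ibragimov}, Chen, Embrechts
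and Wang \cite{cew}, and M\"{u}ller \cite{muller}, who considers convex
transforms of the Cauchy law. Proposition \ref{prop:tails} below is a result
of this type for summands with different laws.

In Section \ref{sec:props} we establish the properties of the two classes,
and Section \ref{sec:concave} contains the concavity and comparison results
on which everything rests. Theorems \ref{thm:main}(a) and \ref{thm:main2} are
proved in Section \ref{sec:mix}, and Theorem \ref{thm:main}(b) in Section
\ref{sec:ht}. Section \ref{sec:discrete} treats integer-valued variables.
Logarithms are natural, and `increasing' and `decreasing' are meant in the
weak sense.

\section{Properties of $\SM_\alpha$ and $\HT_\alpha$} \label{sec:props}

A subordinator is an increasing L\'{e}vy process started at 0. For
$0 < \beta \leq 1$, the $\beta$-stable subordinator $(\sigma_r)$ has
$\ep \exp(-s\sigma_r) = \exp(-r s^\beta)$, and $\sigma_r > 0$ for $r > 0$.
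Showing the index as a superscript, and comparing characteristic functions,
we have Bochner's relation
\begin{equation} \label{eq:bochner}
Z^{(\alpha)}_r \sim Z^{(\gamma)}_{\sigma_r}
\mbox{ for $\alpha \leq \gamma \leq 2$ and $\beta = \alpha/\gamma$.}
\end{equation}

\begin{lemma} \label{lem:props}
Let $X \sim Z_R$ belong to $\SM_\alpha$.
\begin{enumerate}
\item The law of $X$ determines the law of $R$.
\item If $X_i \sim Z_{R_i}$ are independent and $c_i > 0$, then
$\sum c_i^{1/\alpha} X_i \sim Z_{\sum c_i R_i}$, with the $R_i$ independent.
This remains true if the $R_i$ may vanish.
\item $S_n$ converges in distribution to $Z_r$ if and only if $\ep R = r$.
\item On $\re^d \setminus \{0\}$, the density of $X$ is a positive, strictly
decreasing and log-convex function of $|x|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic function of $Z_R$ is $\ep \exp(-R|t|^\alpha)$, which gives
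Parts 1 and 2. In particular $S_n \sim Z_{\overline{R}_n}$, where
$\overline{R}_n$ is the average of $n$ IID copies of $R$. Part 3 now follows
from the strong law of large numbers. By (\ref{eq:bochner}) with $\gamma = 2$,
the density of $X$ is $\ep [(4\pi V)^{-d/2} \exp(-|x|^2/4V)]$, where
$V = \sigma_R$. Part 4 follows by H\"{o}lder's inequality.
\end{proof}

\begin{example}
Take $1 \leq \alpha < 2$. Suitably scaled, Student's law with $\alpha$ degrees
of freedom has characteristic function $c|t|^{\alpha/2} K_{\alpha/2}(|t|)$.
Writing this as $\phi(|t|^\alpha)$, Bessel's equation becomes
$$ \alpha^2 \phi''(u) = u^{2/\alpha - 2} \phi(u). $$
Now $\phi$ is positive and decreasing, and $u^{2/\alpha-2}$ is completely
monotone. By Leibniz's rule and induction, $(-1)^m \phi^{(m)} \geq 0$ for all
$m$, so Bernstein's theorem gives $\phi(u) = \ep e^{-uR}$. Both
$\ep R = \int_0^\infty \phi''$ and $\ep R^{-1} = \int_0^\infty \phi$ are
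finite, so all of Theorem \ref{thm:main2} applies to sums of Student
variables.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:cauchy}]
Recall that for $\alpha = 1$ we have
\begin{equation} \label{eq:cauchy}
p_r(x) = c_d \, r (r^2 + |x|^2)^{-(d+1)/2}.
\end{equation}
For Part 1, write $f(x) = k(|x|^2)^{-(d+1)/2}$. A positive concave function on
$(0,\infty)$ is increasing, so $f$ decreases in $|x|$. We verify
(\ref{eq:touch}) assuming only that $\int f \leq 1$, any remaining mass of $X$
being placed at the origin.

Fix $y$, write $\ell_c(u) = k(y^2) + c(u - y^2)$, and let $c_0$ be the right
derivative of $k$ at $y^2$, so that $k \leq \ell_{c_0}$. Integrability of $f$
at infinity forces $c_0 > 0$, and integrability at the origin forces
$\ell_{c_0}(0) > 0$. Hence for $0 < c \leq c_0$ the function
$f_c(x) = \ell_c(|x|^2)^{-(d+1)/2}$ has the form $\theta p_r(x)$.

The integral of $f_c$ over $\{|x| > y\}$ is continuous in $c$. It tends to
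infinity as $c \rightarrow 0$, and at $c = c_0$ it is at most the
corresponding integral of $f$. We can therefore choose $c$ so that
$I(y) = 0$, where
$$ I(z) = \int_{|x| > z} \left( f(x) - f_c(x) \right) dx. $$
For $u \leq y^2$ we have $k(u) \leq \ell_{c_0}(u) \leq \ell_c(u)$, so
$I(z) \geq 0$ for $z \leq y$. The function $k - \ell_c$ is concave and
vanishes at $y^2$, so beyond this point it can change sign only from positive
to negative. Thus on $[y,\infty)$ the function $I$ first increases and then
decreases. Since $I(y) = I(\infty) = 0$, it is non-negative there too. Letting
$z \rightarrow 0$ shows that $\theta \leq 1$. Hence (\ref{eq:touch}) holds
with $R = r$ with probability $\theta$, and $R = 0$ otherwise.

For Part 2, the distribution function of $X$ is continuous. On $[0,\infty)$ it
is a composition of increasing concave functions, so $X$ has a density which
decreases in $|x|$. Fix $y = \psi(s) > 0$. A supporting line at $s$ gives
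constants $c > 0$ and $b \geq 0$ such that $\psi(z) \geq c(z-b)_+$ for
$z \geq 0$, with equality at $s$. Put
$X' = c \, {\rm sign}(Z_1) (|Z_1| - b)_+$. Then
$\pr(|X'| > z) \leq \pr(|X| > z)$ for all $z > 0$, with equality at $y$. Away
from the origin $X'$ has density $1/k(x^2)$, where
$$ k(u) = \pi c \left( 1 + (b + \sqrt{u}/c)^2 \right) $$
is concave. Applying the first part of the proof to $X'$ gives the required
$R$.
\end{proof}

\section{Concavity along the stable semigroup} \label{sec:concave}

We use two cones of test functions on $\re^d \setminus \{0\}$.

\begin{definition}
The cone $\G_1$ consists of the functions $G(x) = g(|x|^2)$ with $g$
increasing on $(0,\infty)$. The cone $\G_2$ consists of those for which $g$ is
also concave.
\end{definition}

Bounded members of these cones are extended to the origin by continuity. The
next lemma lets us avoid any calculation with stable densities other than the
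normal and the Cauchy.

\begin{lemma} \label{lem:sub}
Let $(\sigma_r)$ be a subordinator, not identically zero, and let $u$ be
bounded, continuous and concave on $[0,\infty)$. Then
$U(r) = \ep u(\sigma_r)$ is concave. It is strictly concave if $u$ is.
\end{lemma}

\begin{proof}
For $r \geq 0$ and $\delta > 0$, take independent $A \sim \sigma_r$ and
$B, B' \sim \sigma_\delta$. Then
\begin{eqnarray*}
\lefteqn{U(r+2\delta) - 2U(r+\delta) + U(r)} \\
& = & \ep \left[ u(A+B+B') - u(A+B) - u(A+B') + u(A) \right] \leq 0,
\end{eqnarray*}
because the increments of a concave function decrease. If $u$ is strictly
concave, the term in brackets is negative whenever $B, B' > 0$. Since $U$ is
continuous, the result follows.
\end{proof}

\begin{proposition} \label{prop:concave}
As functions of $r \in [0,\infty)$:
\begin{enumerate}
\item For $\alpha \leq 2$ and bounded $G \in \G_2$, the expectation
$\ep G(Z_r)$ is concave.
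\item For $\alpha \leq 1$ and $y > 0$, the tail $T_y(r) = \pr(|Z_r| > y)$ is
strictly concave.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\alpha = 2$ we have $\ep G(Z_r) = \ep g(r|Z_1|^2)$, which is bounded,
continuous and concave. Part 1 follows from Lemma \ref{lem:sub} and
(\ref{eq:bochner}) with $\gamma = 2$. For $\alpha = 1$, Equation
(\ref{eq:cauchy}) and the substitution $s = 1/\rho$ give
$$ T_y(r) = c \int_{y/r}^\infty \frac{\rho^{d-1} \, d\rho}{(1+\rho^2)^{(d+1)/2}}
= c \int_0^{r/y} \frac{ds}{(1+s^2)^{(d+1)/2}}, $$
which is continuous and strictly concave. Part 2 follows in the same way, with
$\gamma = 1$.
\end{proof}

To turn these facts into statements about entropy, define
$\Theta_1(t) = -t \log t$, and $\Theta_q(t) = t^q/(q(1-q))$ for other
$q \in (0,\infty)$. Each $\Theta_q$ is strictly concave, and $H_q$ is a
strictly increasing function of $\int \Theta_q(f)$.

\begin{lemma} \label{lem:compare}
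Fix $j \in \{1,2\}$, $q < \infty$ and weights $\lambda_i > 0$ with
$\sum_{i=1}^n \lambda_i = 1$. Let $S, Y_1, \ldots, Y_n$ have densities
$f, f_1, \ldots, f_n$. Suppose that $f$ is positive, that
$\Theta_q'(f) \in \G_j$, and that
\begin{equation} \label{eq:order}
\ep G(S) \geq \sum_i \lambda_i \ep G(Y_i)
\mbox{ for all bounded $G \in \G_j$.}
\end{equation}
Then
\begin{equation} \label{eq:theta}
\int \Theta_q(f) \geq \sum_i \lambda_i \int \Theta_q(f_i).
\end{equation}
In particular $H_q(S) \geq \min_i H_q(Y_i)$. Equality in either inequality
implies that $Y_i \sim S$ for all $i$.
\end{lemma}

\begin{proof}
Write $G = \Theta_q'(f)$. By strict concavity,
\begin{equation} \label{eq:tangent}
\Theta_q(f_i) \leq \Theta_q(f) + (f_i - f) G,
\end{equation}
with equality only where $f_i = f$. The entropies are finite, so $fG$ is
integrable, and (\ref{eq:tangent}) shows that the negative part of $f_i G$ is
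integrable.

We claim that (\ref{eq:order}) holds for this $G$. For each $m$, the function
$\min(G,m)$ is a decreasing limit, as $k \rightarrow \infty$, of bounded
members of $\G_j$. For $j = 1$, truncate it below at $-k$. For $j = 2$,
replace $\min(g,m)$ on $[0,1/k]$ by its right tangent line at $1/k$. Monotone
convergence, first in $k$ and then in $m$, proves the claim.

Now multiply (\ref{eq:tangent}) by $\lambda_i$, sum and integrate. This gives
(\ref{eq:theta}) and its equality case. Finally, if
$H_q(S) \leq \min_i H_q(Y_i)$ then equality must hold in (\ref{eq:theta}).
\end{proof}

\begin{remark} \label{rem:cones}
If $f$ is positive and decreasing in $|x|$, then $\Theta_q'(f) \in \G_1$ for
every $q$. If also $f$ is log-convex in $|x|^2$ and $q \geq 1$, then
$\Theta_q'(f) \in \G_2$, since $\log f$ and $f^{q-1}$ are both convex in
$|x|^2$. By Lemma \ref{lem:props}, this covers every density in $\SM_\alpha$.
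\end{remark}

In the proofs which follow we take $q < \infty$. The inequalities for
$q = \infty$ follow by passing to the limit, since for a bounded density $H_q$
is finite for $q > 1$ and converges to $H_\infty$.

\section{Entropy power inequality for stable mixtures} \label{sec:mix}

We prove more than Theorem \ref{thm:main}(a), by allowing the mixing variables
to be dependent. Since $N_q(Z_{cR}) = c N_q(Z_R)$, the next result says that
the stable entropy power is a concave function of the random variable $R$.

\begin{theorem} \label{thm:dep}
Let $R_1, \ldots, R_n$ be positive random variables with any joint
distribution, and let $1 \leq q \leq \infty$. Then
$$ N_q(Z_{R_1 + \ldots + R_n}) \geq N_q(Z_{R_1}) + \ldots + N_q(Z_{R_n}). $$
For $q < \infty$, equality holds if and only if the ratios $R_i/R_1$ are
almost surely constant.
\end{theorem}

\begin{proof}
Write $N$ for the right-hand side, $\lambda_i = N_q(Z_{R_i})/N$ and
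$Q_i = R_i/\lambda_i$. Put $Y_i = Z_{Q_i}$, so that $N_q(Y_i) = N$ for each
$i$, and put $S = Z_{\sum \lambda_i Q_i}$. For bounded $G \in \G_2$, the
function $U(r) = \ep G(Z_r)$ is concave by Proposition \ref{prop:concave}, so
$$ \ep G(S) = \ep U\Big( \sum_i \lambda_i Q_i \Big)
\geq \sum_i \lambda_i \ep U(Q_i) = \sum_i \lambda_i \ep G(Y_i). $$
By Lemma \ref{lem:compare} and Remark \ref{rem:cones}, $N_q(S) \geq N$.

If equality holds then $Y_i \sim S$, so by Lemma \ref{lem:props} each $Q_i$
has the same law as $\sum \lambda_j Q_j$. Hence
$\ep \exp(-\sum \lambda_i Q_i) = \sum \lambda_i \ep \exp(-Q_i)$, and strict
convexity forces $Q_1 = \ldots = Q_n$ almost surely. The converse follows by
scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Apply Theorem \ref{thm:dep} to independent $R_i$, using Part 2 of Lemma
\ref{lem:props}. Independent positive variables have constant ratios only if
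they are all constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Recall that $S_n \sim Z_{\overline{R}_n}$. For bounded $G \in \G_2$,
Proposition \ref{prop:concave} and Jensen's inequality give
\begin{equation} \label{eq:jensen}
\ep G(S_n) = \ep U(\overline{R}_n) \leq U(r) = \ep G(Z_r).
\end{equation}
By Lemma \ref{lem:compare}, with a single weight and $f = p_r$, we deduce that
$H_q(S_n) \leq H_q(Z_r)$. Equality implies that $\overline{R}_n$, and hence
$R$, is constant.

Next, let $R_1, \ldots, R_{n+1}$ be IID copies of $R$, and write $A_i$ for the
average of all of them except $R_i$. Then $A_i \sim \overline{R}_n$ and
$\overline{R}_{n+1} = \sum_i A_i/(n+1)$, so Theorem \ref{thm:dep} gives
$N_q(S_{n+1}) \geq N_q(S_n)$. Equality forces $A_1 = A_2$, that is
$R_1 = R_2$, so again $R$ is constant.

Finally, suppose that $\ep \log R > -\infty$. Since
$$ \frac{1}{n} \sum_{i=1}^n \log R_i \leq \log \overline{R}_n
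\leq \overline{R}_n, $$
the variables $\log \overline{R}_n$ are uniformly integrable, and so
$\ep \log \overline{R}_n \rightarrow \log r$. The function $-\log p_r$ belongs
to $\G_2$ and is bounded below, so (\ref{eq:jensen}) and monotone convergence
give $-\ep \log p_r(S_n) \leq H(Z_r)$. By the Gibbs inequality, $H(S_n)$ is
therefore well defined and bounded above. Conditioning on $\overline{R}_n$
gives the lower bound
$H(S_n) \geq H(Z_1) + (d/\alpha) \ep \log \overline{R}_n$. Together these show
that
$$ D(S_n \| Z_r) \leq H(Z_r) - H(S_n)
\leq \frac{d}{\alpha} \left( \log r - \ep \log \overline{R}_n \right)
\rightarrow 0. \qedhere $$
\end{proof}

Theorem \ref{thm:dep} also gives stable versions of the inequalities of Costa
\cite{costa}, and of Madiman and Barron \cite{mb} in the fractional form due
to Madiman and Ghassemi \cite{mg}.

\begin{corollary}
Let $X, X_1, \ldots, X_n \in \SM_\alpha$ and $Z_t$ be independent, and let
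$1 \leq q \leq \infty$.
\begin{enumerate}
\item $N_q(X + Z_t)$ is a concave function of $t \geq 0$.
\item Suppose the non-empty sets $A \subset \{1, \ldots, n\}$ have weights
$c_A \geq 0$ such that $\sum_{A \ni i} c_A = 1$ for each $i$. Then
$$ N_q \Big( \sum_{i=1}^n X_i \Big) \geq
\sum_A c_A N_q \Big( \sum_{i \in A} X_i \Big). $$
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:dep} to the decompositions
$R + \lambda s + (1-\lambda) t = \lambda (R+s) + (1-\lambda)(R+t)$ and
$\sum_i R_i = \sum_A c_A \sum_{i \in A} R_i$, omitting terms of weight zero.
\end{proof}

\section{Entropy power inequality for heavy tails} \label{sec:ht}

In this section $\alpha \leq 1$. Call a random vector unimodal if its law is a
mixture of uniform laws on balls centred at the origin, with radius zero
allowed. This includes every vector whose density decreases in $|x|$, and
every $Z_R$ with $R \geq 0$. The following is the radial form of Birnbaum's
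comparison \cite{birnbaum}.

\begin{lemma} \label{lem:birnbaum}
Sums of independent unimodal vectors are unimodal. If $W$ is unimodal and
$y > 0$, then $\pr(|x + W| > y)$ is an increasing function of $|x|$. It is
strictly increasing if $W \sim Z_r$ with $r > 0$.
\end{lemma}

\begin{proof}
The volume of the intersection of two balls is a decreasing function of the
distance between their centres, and averaging over the radii gives the first
two statements. For radii $\rho$ and $y$ the decrease is strict at distances
between $|\rho - y|$ and $\rho + y$. Since $p_r$ is strictly decreasing in
$|x|$, its mixing law charges every interval of radii, which gives the last
statement.
\end{proof}

\begin{proposition} \label{prop:tails}
Let $Y_1, \ldots, Y_n \in \HT_\alpha$ be independent, with $n \geq 2$, and let
$\lambda_i > 0$ sum to 1. For every $y > 0$,
\begin{equation} \label{eq:tails}
\pr \Big( \Big| \sum_i \lambda_i^{1/\alpha} Y_i \Big| > y \Big)
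\geq \sum_i \lambda_i \pr(|Y_i| > y).
\end{equation}
If equality holds for some $y$, then there is an $r$ such that $Y_i \sim Z_r$
for all $i$.
\end{proposition}

\begin{proof}
Fix $y$, and choose independent $R_i$ such that (\ref{eq:touch}) holds for the
pair $(Y_i, R_i)$. Replace the $Y_i$ one at a time by independent copies of
$Z_{R_i}$. At each step the sum of the other terms is unimodal, and
$|Z_{R_i}|$ is stochastically smaller than $|Y_i|$. By Lemma
\ref{lem:birnbaum}, no step increases the probability on the left of
(\ref{eq:tails}). Hence, by Lemma \ref{lem:props} and Part 2 of Proposition
\ref{prop:concave}, this probability is at least
\begin{equation} \label{eq:chain}
\ep T_y \Big( \sum_i \lambda_i R_i \Big) \geq \sum_i \lambda_i \ep T_y(R_i)
= \sum_i \lambda_i \pr(|Y_i| > y).
\end{equation}

Suppose equality holds in (\ref{eq:tails}). Since $T_y$ is strictly concave,
the independent variables $R_i$ in (\ref{eq:chain}) are almost surely equal,
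and so equal a constant $r$. Members of $\HT_\alpha$ have unbounded support,
as we see by applying (\ref{eq:touch}) at any point where the tail is
positive. Thus $r > 0$.

Now fix $i$, and carry out the replacements with $Y_i$ last. Equality in the
last step reads $\ep G(Y_i) = \ep G(Z_r)$, where
$$ G(x) = \pr \left( |\lambda_i^{1/\alpha} x + Z_{(1-\lambda_i) r}| > y
\right) $$
is strictly increasing in $|x|$. As $|Z_r|$ is stochastically smaller than
$|Y_i|$, they have the same law. Both vectors are rotationally invariant, so
$Y_i \sim Z_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Write $N = \sum N_q(X_i)$, $\lambda_i = N_q(X_i)/N$ and
$Y_i = \lambda_i^{-1/\alpha} X_i$. Then $Y_i \in \HT_\alpha$ and
$N_q(Y_i) = N$. The sum $S = \sum X_i = \sum \lambda_i^{1/\alpha} Y_i$ is
unimodal with unbounded support, so its density is positive and decreasing in
$|x|$.

Up to an additive constant and a null set, a bounded member of $\G_1$ is an
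integral of indicators of the sets $\{|x| > y\}$ against a positive measure.
Hence Proposition \ref{prop:tails} gives (\ref{eq:order}) with $j = 1$. By
Lemma \ref{lem:compare} and Remark \ref{rem:cones}, $N_q(S) \geq N$.

If equality holds then $Y_i \sim S$ for all $i$, so equality holds in
(\ref{eq:tails}) and the $Y_i$ are stable. The converse follows by scaling.
\end{proof}

The maximum entropy property also extends to this class, with the mean of $R$
replaced by the weight of the tail.

\begin{corollary}
Suppose $X \in \HT_\alpha$ and that $\pr(|X| > z)/\pr(|Z_1| > z)$ tends to a
finite limit $r$ as $z \rightarrow \infty$. Then $H_q(X) \leq H_q(Z_r)$ for
$0 < q \leq \infty$. For $q < \infty$, equality holds only if $X \sim Z_r$.
\end{corollary}

\begin{proof}
Stable tails are asymptotic to a multiple of $z^{-\alpha}$, so
$T_z(s)/T_z(1) \rightarrow s$. By Fatou's lemma, any $R$ satisfying
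(\ref{eq:touch}) has $\ep R \leq r$. Hence
$\pr(|X| > y) = \ep T_y(R) \leq T_y(r)$ for every $y$, and we apply Lemma
\ref{lem:compare} with $j = 1$ and $f = p_r$.
\end{proof}

\section{Symmetric compound Poisson laws} \label{sec:discrete}

Stability was used in Section \ref{sec:mix} only to rescale, and the concavity
of entropy in $R$ holds for other subordinated processes. We end with a case
on the integers.

Let $(W_v)$ be the difference of two independent Poisson processes of rate
$1/2$, let $(\sigma_r)$ be an independent subordinator, not identically zero,
and write $L_r = W_{\sigma_r}$. These are symmetric compound Poisson
variables. The choice $\sigma_r = r$ gives the Skellam laws, and stable
subordinators give the discrete stable laws with characteristic function
$\exp(-r(1 - \cos t)^{\alpha/2})$. Below, $H$ is the discrete entropy, and the
random times are independent of $(L_r)$.

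\begin{theorem} \label{thm:discrete}
For positive random variables $R_1, \ldots, R_n$ with any joint distribution,
and weights $\lambda_i > 0$ summing to 1,
\begin{equation} \label{eq:discrete}
H \left( L_{\sum \lambda_i R_i} \right) \geq \sum_i \lambda_i H(L_{R_i}).
\end{equation}
If $R > 0$ and $\ep R = r < \infty$, then the sum of $n$ independent copies of
$L_{R/n}$ converges in distribution to $L_r$. Its entropy increases with $n$,
and is at most $H(L_r)$.
\end{theorem}

\begin{proof}
We need substitutes for Part 4 of Lemma \ref{lem:props} and Part 1 of
Proposition \ref{prop:concave}. Write $P_v(k) = \pr(W_v = k) = e^{-v} I_k(v)$,
where $I_k$ is the modified Bessel function. Hartman and Watson \cite{hw}
proved that for each $v > 0$ there is a probability measure $\eta_v$ on
$(0,\infty)$ with
$$ I_k(v)/I_0(v) = \int e^{-k^2 u/2} \, \eta_v(du)
\mbox{ for all $k \in \Z$.} $$
By H\"{o}lder's inequality, it follows that $-\log \pr(L_R = k) = g(k^2)$ for
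an increasing concave function $g$. The event $\sigma_R = 0$ only lowers
$g(0)$, and by interpolating linearly between squares we may take $g$
continuous on $[0,\infty)$.

Next we show that $\ep g(W_v^2)$ is concave in $v$ for every bounded concave
$g$ on $[0,\infty)$. Its second derivative is $\sum_k g(k^2) D(k)$, where
$D = \partial^2 P_v/\partial v^2$ is the convolution of $P_v$ with the centred
sequence $(1,-4,6,-4,1)/4$. Convolution with a Bernoulli mass function does
not increase the number of sign changes of a sequence, and $P_v$ is a limit of
translates of Bernoulli convolutions. Hence $D$ changes sign at most four
times on $\Z$. It is even, and
$$ D(0) = \frac{1}{2\pi} \int_{-\pi}^{\pi} (1 - \cos t)^2
e^{-v(1 - \cos t)} dt > 0, $$
so it changes sign at most twice on $\Z_+$.

Since $\ep W_v^2 = v$, we have $\sum D(k) = \sum k^2 D(k) = 0$, which rules
out fewer than two changes. So there are non-integers $0 < a < b$ such that
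$D(k) \leq 0$ for $a < |k| < b$, and $D(k) \geq 0$ otherwise. Let $\ell$ be
the affine function which agrees with $g$ at $a^2$ and $b^2$. Then
$g \geq \ell$ between these points and $g \leq \ell$ outside them, so
$$ \sum_k g(k^2) D(k) = \sum_k \left( g(k^2) - \ell(k^2) \right) D(k)
\leq 0. $$

By Lemma \ref{lem:sub}, $\ep g(L_r^2)$ is concave in $r$. Jensen's inequality
and the proof of Lemma \ref{lem:compare}, with $q = 1$ and sums in place of
integrals, now give (\ref{eq:discrete}) and the bound
$H(L_R) \leq H(L_{\ep R})$. The sum of $n$ independent copies of $L_{R/n}$ has
the law of $L_{\overline{R}_n}$. Convergence follows from the strong law of
large numbers, and monotonicity from (\ref{eq:discrete}) applied to the
averages $A_i$ in the proof of Theorem \ref{thm:main2}.
\end{proof}

For $\sigma_r = r$, the passage from $L_R$ to $L_{\lambda R}$ keeps each jump
independently with probability $\lambda$. Thus (\ref{eq:discrete}) is a
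symmetric counterpart of the concavity of entropy under thinning, proved for
ultra log-concave variables by Yu and Johnson \cite{yj}. Unlike the compound
Poisson maximum entropy results of \cite{jkm}, Theorem \ref{thm:discrete} does
not require the limit law to be log-concave.

\end{document}
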